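\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}

\title{On iterated sums of frequently hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be the set of frequently hypercyclic vectors of an operator $T$ on a Banach space $X$, and let
\[
k\F=\{y_1+\ldots+y_k : y_i\in\F\}.
\]
Bonilla and Grosse-Erdmann asked whether it is possible that $2\F=X$. We prove that it is. More generally, for every $k\ge2$ there is a weighted shift on Hilbert space for which $k\F$ is the whole space while $(k-1)\F$ is meager, and there is one whose sumsets increase forever. Operators with these properties exist on every separable Banach space containing a complemented copy of $\ell^p$ or $c_0$.

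In the opposite direction, if $\F$ spans $X$, then a bounded number of summands suffices, and the powers of $T$ grow at most polynomially.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $T$ be a bounded operator on a real or complex separable Banach space $X$. A vector $y$ is \emph{hypercyclic} if its orbit is dense. Following Bayart and Grivaux \cite{BG}, it is \emph{frequently hypercyclic} if $\{n : T^ny\in V\}$ has positive lower density for every nonempty open set $V$. We write $\F(T)$ for the set of frequently hypercyclic vectors, and $k\F(T)$ for the set of sums of $k$ of them. One of the first facts of linear dynamics is that, as soon as there is one hypercyclic vector, every vector is a sum of two hypercyclic vectors. The reason is that these vectors form a residual set, and the same reason applies when lower density is replaced by upper density in the definition above \cite{BR}. It does not apply to $\F(T)$, which is always meager \cite{Moothathu,BR,GM}. Background on these notions can be found in \cite{BM,GEP}.

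Bonilla and Grosse-Erdmann \cite{BGE} studied when the identity
\begin{equation}\label{eq:question}
X=\F(T)+\F(T)
\end{equation}
holds nonetheless. It fails for the standard example, twice the backward shift on $\ell^p$. It holds for translations on the Fr\'echet space of entire functions, by a Runge-type approximation property which has no counterpart in normed spaces. They asked whether \eqref{eq:question} can hold for an operator on a Banach space, and to our knowledge this has remained open. We show that the answer is yes, even for the backward shift on a weighted Bergman space. We also show that there is nothing special about two summands: the least $k$ such that $k\F(T)=X$ can be any integer $k\ge 2$.

The idea comes from the work of Schmeling and Shmerkin \cite{SS}, who proved that the Hausdorff dimensions of the iterated sumsets of a compact subset of the line can form any nondecreasing sequence in $[0,1]$. Hausdorff dimension is a lower limit over scales. They exploit this by building a set out of components, each of which degenerates in certain windows of scales. Small groups of components have a window in common, a larger group has none, and all the finite patterns are pasted together along a rapidly increasing sequence. Lower density is also a lower limit over scales, and we use the same design, with windows of time in place of windows of binary digits. Each coordinate of our space will be harmful in at most $k-1$ windows, and each $(k-1)$-tuple of times will be assigned a coordinate which is harmful at all of them.

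Throughout, $E$ denotes either $\ell^p$ with $1\le p<\infty$, or $c_0$; in the latter case we read $1/p$ as $0$. Our main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space containing a complemented copy of $E$. Let $k\in\{2,3,\ldots\}\cup\{\infty\}$ and $\g>1/p$.

There is an operator $T$ on $X$, satisfying the Frequent Hypercyclicity Criterion and $\|T^n\|=O(n^\g)$, such that for every integer $j\ge1$:
\begin{enumerate}
\item if $j<k$, then $j\F(T)$ is meager and is a proper subset of $(j+1)\F(T)$;
\item if $j\ge k$, then $j\F(T)=X$.
\end{enumerate}
If $X=E$, then $T$ can be chosen to be a weighted backward shift.
\end{theorem}

The theorem applies to Hilbert space, to $L^p[0,1]$ for $1\le p<\infty$ and, by Sobczyk's theorem, to every separable space containing $c_0$. The operators are chaotic and mixing, as this follows from the Frequent Hypercyclicity Criterion \cite[Chapter 9]{GEP}.

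In Section \ref{sec:examples} we treat the case of two summands first, then construct the shifts needed for longer sums, and finally transfer them to a general space $X$.

The slow growth of the powers in Theorem \ref{main} is not an accident. In Section \ref{sec:growth} we prove that the linear span of $\F(T)$ is meager unless $\|T^n\|$ is polynomially bounded; see Proposition \ref{prop:growth}. This excludes all operators of spectral radius greater than $1$, and so explains the failure of \eqref{eq:question} for most of the familiar examples.

\section{Examples and proof of the main result}\label{sec:examples}

\subsection{Basic facts}

Suppose $\F=\F(T)$ is nonempty. It is invariant under multiplication by nonzero scalars. Writing $y=y/2+y/2$, we see that
\[
\F\subset2\F\subset3\F\subset\cdots,
\]
and the union of this chain is the linear span of $\F$. The first inclusion is proper, since $0\in2\F\setminus\F$. If two consecutive terms coincide, then the chain is constant from there on.

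The operator $T$ satisfies the \emph{Frequent Hypercyclicity Criterion} if there are a dense set $D\subset X$ and a map $S:D\to D$ such that, for each $x\in D$, we have $TSx=x$ and the series $\sum T^nx$ and $\sum S^nx$ converge unconditionally. The criterion passes to finite direct sums. We use the following theorem of Bayart, Grivaux, Matheron and Menet.

\begin{theorem}[{\cite[Theorem 2.1]{BGMM}}]\label{thm:hereditary}
Suppose $T$ satisfies the Frequent Hypercyclicity Criterion. Let $(V_i)$ be a countable family of nonempty open sets, and $(A_i)$ a family of sets of positive lower density with the same index set. Then there is a vector $u$ such that $\{n\in A_i : T^nu\in V_i\}$ has positive lower density for every $i$.
\end{theorem}

Let us say that $z$ \emph{vanishes along} $A\subset\NN$ if $T^nz\to0$ as $n\to\infty$, $n\in A$.

\begin{lemma}\label{lem:sum}
Suppose $T$ satisfies the Frequent Hypercyclicity Criterion. Let $r\ge2$, and let $A_1,\ldots,A_r$ have positive lower density. There are vectors $u_1,\ldots,u_r$ with sum $0$ such that $u_i+z\in\F(T)$ whenever $z$ vanishes along $A_i$.

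In particular, if $z_i$ vanishes along $A_i$ for each $i$, then $z_1+\ldots+z_r\in r\F(T)$.
\end{lemma}
\begin{proof}
Let $W=\{w\in X^r : w_1+\ldots+w_r=0\}$. The restriction of $T\oplus\cdots\oplus T$ to $W$ is similar to the direct sum of $r-1$ copies of $T$, so it satisfies the criterion. Let $(U_l)$ be a countable basis of nonempty open subsets of $X$. As $r\ge2$, the open sets $\{w\in W : w_i\in U_l\}$ are nonempty. Theorem \ref{thm:hereditary} yields $u\in W$ such that
\[
\{n\in A_i : T^nu_i\in U_l\}
\]
has positive lower density for all $i$ and $l$. Given a nonempty open set $V$, choose $l$ and $\eta>0$ with $U_l+B(0,\eta)\subset V$. If $z$ vanishes along $A_i$, then $T^n(u_i+z)\in V$ for all large $n$ in the displayed set.
\end{proof}

Let $Y\ne\{0\}$ be a separable Banach space, and let $E(Y)$ be the space of sequences $x=(x_N)_{N\ge0}$ in $Y$ with $(\|x_N\|)_N\in E$. By a \emph{weight} we mean a positive sequence $v\in E$ with $\sup_N v_N/v_{N+1}<\infty$. It defines a backward shift on $E(Y)$ by $(B_vx)_N=(v_N/v_{N+1})x_{N+1}$, so that
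\begin{equation}\label{eq:shift}
(B_v^nx)_{N-n}=\frac{v_{N-n}}{v_N}\,x_N,\qquad 0\le n\le N.
\end{equation}
This shift satisfies the criterion. Indeed, let $D$ consist of the finitely supported sequences, and put $(S_vx)_0=0$ and $(S_vx)_{N+1}=(v_{N+1}/v_N)x_N$. Then $B_v^nx$ is eventually $0$ for $x\in D$, and $\sum S_v^nx$ converges unconditionally because $v\in E$.

\begin{lemma}\label{lem:split}
Let $x\in E(Y)$, $A_1,\ldots,A_r\subset\NN$ and $C>0$. Suppose that for each $N$ with $x_N\ne0$ there is an index $i(N)$ such that
\[
v_{N-n}\le Cv_N\qquad\text{for all } n\in A_{i(N)} \text{ with } n\le N.
\]
Then $x=z_1+\ldots+z_r$, where $z_i$ vanishes along $A_i$ under $B_v$.
\end{lemma}
\begin{proof}
Let $z_i$ agree with $x$ on $\{N : i(N)=i\}$ and be zero elsewhere. By \eqref{eq:shift}, if $n\in A_i$ then $\|B_v^nz_i\|\le C\|(x_n,x_{n+1},\ldots)\|$, and this tends to $0$.
\end{proof}

The sets $A_i$ will be made of the intervals of integers
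\[
I_l=[16^l,\,2\cdot16^l),\qquad l\ge0.
\]
If $n<n'$ belong to different intervals $I_l$, then $n'>8n$. Hence
\begin{equation}\label{eq:window}
\text{an interval of the form $(a,8a]$ meets at most one of the $I_l$.}
\end{equation}
We call $A_1,\ldots,A_r$ a \emph{schedule} if these sets are pairwise disjoint, have positive lower density, and are unions of intervals $I_l$. For any integer $L\ge1$, an example is given by
\begin{equation}\label{eq:schedule}
A_i=\bigcup_{l\equiv i \ (\mathrm{mod}\ r)}I_{Ll},\qquad i=1,\ldots,r.
\end{equation}
Sets of positive lower density made of such multiplicative windows were used for weighted shifts by Bayart and Ruzsa \cite{BR}.

\subsection{An example for sums of two vectors}

The first example already answers the question of Bonilla and Grosse-Erdmann. It cuts a vector along complementary windows, as in the first example of \cite{SS} and, much earlier, in Erd\H{o}s's representation of a real number as a sum of two Liouville numbers \cite{Erdos}.

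\begin{example}\label{ex:two}
If the weight $v$ is nonincreasing and $v_N\le Cv_{2N}$ for all $N$, then $2\F(B_v)=E(Y)$.
\end{example}
\begin{proof}
Take a schedule $A_1,A_2$, and fix $N$. By \eqref{eq:window}, one of the two sets misses $(N/2,N]$. If $n\le N$ belongs to that set, then $n\le N/2$, and so
\[
v_{N-n}\le v_{\lceil N/2\rceil}\le Cv_{2\lceil N/2\rceil}\le Cv_N.
\]
Lemmas \ref{lem:split} and \ref{lem:sum} now apply to every $x\in E(Y)$.
\end{proof}

For instance, consider the Bergman space of the disc with weight $(1-|z|^2)^\alpha$, where $\alpha>0$. The monomials are orthogonal, and their norms $v_N=\|z^N\|$ are decreasing and comparable to $(N+1)^{-(1+\alpha)/2}$. The operator $f\mapsto(f-f(0))/z$ is unitarily equivalent to $B_v$ on $\ell^2$. Thus every function in this space is a sum of two frequently hypercyclic functions for the backward shift.

\subsection{Examples for longer sums}

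In Example \ref{ex:two}, the coordinate $N$ is amplified only in the window $(N/2,N]$, as it approaches the peak of the weight at the origin. We now add further peaks, in order to create several windows for the same coordinate.

\begin{example}\label{ex:finite}
For every integer $k\ge2$ and every $\g>1/p$, we construct a weight $v$ such that $\|B_v^n\|\le(1+n)^\g$, $k\F(B_v)=E(Y)$, and $j\F(B_v)$ is meager for all $j<k$.
\end{example}
\begin{proof}[Construction]
Consider all pairs $(M,t)$, where $M\ge1$ is an integer and $t\in\{1,\ldots,M\}^j$ for some $j$ with $1\le j\le M$ and $j<k$. List them, without repetition and in nondecreasing order of $M$, as
\[
\bigl(M_m,(t_{m,1},\ldots,t_{m,j_m})\bigr),\qquad m=1,2,\ldots
\]
Every value of $M$ occurs, so $j_m\le M_m\le m$. Put $N_m=9\cdot16^m$. Let $\rho(d)=(1+d)^{-\g}$ for integers $d\ge0$, and $\rho(d)=0$ for $d<0$. We define
\[
v_N=\rho(N)+\sum_{m=1}^\infty m^{-3}\sum_{i=1}^{j_m}\rho(N-N_m+t_{m,i}).
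\]
So $v$ is a positive combination of translates $\rho(\,\cdot-\pi)$, and we call the points $\pi$ the \emph{peaks}. Apart from $\pi=0$ they come in clusters. The $m$-th cluster consists of the points $N_m-t_{m,i}$, and is contained in $[8\cdot16^m,9\cdot16^m)$.

The coefficients add up to at most $1+\sum m^{-2}<3$, and $\rho\in E$ since $\g>1/p$. Hence $v\in E$. Moreover, $\rho(d-n)\le(1+n)^\g\rho(d)$ for all $d$ and all $n\ge0$. Therefore $v_{N-n}\le(1+n)^\g v_N$, which shows that $v$ is a weight and that $\|B_v^n\|\le(1+n)^\g$.

\medskip
\noindent\textbf{Claim A.} \emph{Let $A_1,\ldots,A_r$ be a schedule, with $r\ge2$, and let $N\ge0$. If $N\in[8\cdot16^m,12\cdot16^m]$ for some $m\ge1$, assume that $j_m<r$. Then there is $i$ such that $v_{N-n}\le2^\g v_N$ for all $n\in A_i$ with $n\le N$.}
\medskip

To each peak $\pi\le N$ we attach the window
\[
W_\pi=\bigl((N-\pi)/2,\ N-\pi\bigr].
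\]
If $n\ge0$ is not in $W_\pi$, then $\rho(N-n-\pi)\le2^\g\rho(N-\pi)$. The peaks $\pi>N$ contribute nothing to $v_{N-n}$. It is therefore enough to find a set $A_i$ which misses all the windows.

Suppose first that $N\in[8\cdot16^m,12\cdot16^m]$. The peaks preceding the $m$-th cluster are smaller than $16^m$. Their windows lie in $(3\cdot16^m,12\cdot16^m]$, which meets none of the $I_l$. The later clusters lie beyond $N$. There remain at most $j_m<r$ windows, and by \eqref{eq:window} each of them meets at most one of the sets $A_i$. So some $A_i$ misses them all.

For any other $N$, every peak $\pi\le N$ satisfies $\pi\le3N/4$. Then all the windows lie in $(N/8,N]$, which meets at most one of the $A_i$. This proves Claim A.

\medskip
Since $j_m<k$ for every $m$, Claim A with $r=k$ applies to all $N$. By Lemmas \ref{lem:split} and \ref{lem:sum}, we conclude that $k\F(B_v)=E(Y)$.

We turn to shorter sums. Fix $j$ with $1\le j<k$, and put $\e=(\g-1/p)/2$. For $M\ge j$, let
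\[
\Lambda_M=\{m : M_m=M,\ j_m=j\},\qquad \xi_M=M^{-j/p-\e}.
\]
The set $\Lambda_M$ has $M^j$ elements, one for each tuple in $\{1,\ldots,M\}^j$. Define
\[
O_M=\{x\in E(Y) : \|x_{N_m}\|>\xi_M \text{ for all } m\in\Lambda_M\}.
\]

\medskip
\noindent\textbf{Claim B.} \emph{If $x\in O_M$ for infinitely many $M$, then $x\notin j\F(B_v)$.}
\medskip

We first estimate the amplification of the coordinate $N_m$. Suppose $j_m=j$, and let $\tau_m=\min_i t_{m,i}\le m$. The peaks preceding the $m$-th cluster are at distance at least $16^m$ from $N_m$, so
\[
v_{N_m}\le j\,m^{-3}\tau_m^{-\g}+3\cdot16^{-\g m}\le c^{-1}m^{-3}\tau_m^{-\g},
\]
where $c>0$ depends only on $j$ and $\g$. On the other hand, $v_\pi\ge m^{-3}$ at each peak $\pi$ of the $m$-th cluster. Hence
\begin{equation}\label{eq:amplify}
\frac{v_{N_m-t_{m,i}}}{v_{N_m}}\ge c\,\tau_m^\g,\qquad i=1,\ldots,j.
\end{equation}

Suppose now that $x=y^1+\ldots+y^j$ with $y^i\in\F(B_v)$. The sets $G_i=\{n : \|B_v^ny^i\|\le1\}$ have positive lower density. So there is $\delta>0$ such that, for all large $M$, each $G_i\cap[\delta M,M]$ has at least $\delta M$ elements. Take a large $M$ with $x\in O_M$. There are at least $(\delta M)^j$ indices $m\in\Lambda_M$ such that
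\[
t_{m,i}\in G_i\cap[\delta M,M]\qquad\text{for all } i=1,\ldots,j.
\]
For each such $m$, choose $i$ with $\|y^i_{N_m}\|>\xi_M/j$, and label $m$ by the pair $(i,t_{m,i})$. There are at most $jM$ labels, so some label $(i,n)$ is carried by at least $\delta^jM^{j-1}/j$ indices. By \eqref{eq:shift} and \eqref{eq:amplify}, for each of these indices the coordinate $N_m-n$ of $B_v^ny^i$ has norm at least $c(\delta M)^\g\xi_M/j$. These coordinates are distinct, and $n\in G_i$. We obtain
\[
1\ge\|B_v^ny^i\|\ge\left(\frac{\delta^jM^{j-1}}{j}\right)^{1/p}\frac{c\,(\delta M)^\g\,\xi_M}{j}=c'M^{\e},
\]
with $c'>0$ independent of $M$. This is false for large $M$, and Claim B follows.

\medskip
Finally, fix a unit vector $e\in Y$. Let $h_M$ be the sequence equal to $2\xi_Me$ at the positions $N_m$, $m\in\Lambda_M$, and to $0$ elsewhere. Then
\begin{equation}\label{eq:hM}
\|h_M\|=2M^{-\e}.
\end{equation}
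If $x$ is finitely supported, then $x+h_M\in O_M$ for all large $M$. Thus the open set $\bigcup_{M\ge M_0}O_M$ is dense for every $M_0$. The vectors which belong to infinitely many $O_M$ therefore form a residual set, and by Claim B the set $j\F(B_v)$ is meager.
\end{proof}

Allowing clusters of all sizes gives a chain of sumsets which never stops.

\begin{example}\label{ex:infinite}
For every $\g>1/p$, we construct a weight $v$ such that $\|B_v^n\|\le(1+n)^\g$ and, for all $j\ge1$, the set $j\F(B_v)$ is meager and different from $(j+1)\F(B_v)$.
\end{example}
\begin{proof}[Construction]
We define $v$ as in Example \ref{ex:finite}, with $k=\infty$. Each value of $M$ still occurs finitely many times in the list, because $j\le M$. The finiteness of $k$ was used only when we applied Claim A with $r=k$. Hence the norm estimate, both claims and the meagerness of every $j\F(B_v)$ remain valid.

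Fix $j$ and, with the notation attached to this $j$, let
\[
x=\sum_{l\,:\,2^l\ge j}h_{2^l}.
\]
The series converges by \eqref{eq:hM}, and its terms have disjoint supports. By Claim B, $x\notin j\F(B_v)$. However, $x$ is supported on positions $N_m$ with $j_m=j$, and to these Claim A applies with $r=j+1$. Lemmas \ref{lem:split} and \ref{lem:sum} give $x\in(j+1)\F(B_v)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the weight from Example \ref{ex:finite} if $k$ is finite, and from Example \ref{ex:infinite} otherwise. When $k$ is finite, the inclusions $j\F\subset(j+1)\F$ for $j<k$ are automatically proper: an equality would make the meager set $j\F$ equal to $k\F$, which is the whole space. So for $X=E$ it suffices to let $Y$ be the scalar field and $T=B_v$.

In general we take $Y=E$. Since $E(Y)$ is isomorphic to $E$, we may assume that $X=Z\oplus E(Y)$, where $Z$ is a separable Banach space. Choose a bounded operator $J:Y\to Z$ with dense range. For example, send the $l$-th basis vector to $2^{-l}\zeta_l$, where $(\zeta_l)$ is dense in the unit ball of $Z$. Define
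\[
T(\zeta,x)=(Jx_0,\,B_vx).
\]
For $n\ge1$ we have
\begin{equation}\label{eq:powers}
T^n(\zeta,x)=\bigl(J(B_v^{n-1}x)_0,\ B_v^nx\bigr),
\end{equation}
and in particular $\|T^n\|=O(n^\g)$.

To verify the criterion, let $D$ be the set of pairs $(\zeta,x)$ with $\zeta\in J(Y)$ and $x$ finitely supported. Choose a right inverse $\sigma:J(Y)\to Y$ of $J$, with $\sigma(0)=0$. Put $S(\zeta,x)=(0,x')$, where $x'$ is obtained from $S_vx$ by replacing its zeroth coordinate by $\sigma(\zeta)$. Then $TS$ is the identity on $D$, the orbit of each point of $D$ is eventually $0$, and $S^n(\zeta,x)=(0,S_v^{n-1}x')$. So both series converge unconditionally.

The projection $P:X\to E(Y)$ is onto and satisfies $PT=B_vP$. Hence it maps $\F(T)$ into $\F(B_v)$, and
\begin{equation}\label{eq:factor}
j\F(T)\subset Z\oplus j\F(B_v).
\end{equation}
This shows that $j\F(T)$ is meager for $j<k$.

Conversely, suppose $x=z_1+\ldots+z_r$ with $r\ge2$, where $z_i$ vanishes under $B_v$ along a set $A_i$ of positive lower density. By \eqref{eq:powers}, for every $\zeta$ the vector $(\zeta,z_i)$ vanishes under $T$ along $A_i+1$. Lemma \ref{lem:sum} then gives
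\[
(\zeta,x)=(\zeta,z_1)+(0,z_2)+\ldots+(0,z_r)\in r\F(T).
\]
If $k$ is finite, every $x$ has such a decomposition with $r=k$, so $k\F(T)=X$. If $k=\infty$, the vector $x$ from Example \ref{ex:infinite} has one with $r=j+1$. Then $(0,x)\in(j+1)\F(T)$, while $(0,x)\notin j\F(T)$ by \eqref{eq:factor}.
\end{proof}

\begin{remark}
For finite $k$, neither the partition in Lemma \ref{lem:split} nor the vectors $u_i$ in Lemma \ref{lem:sum} depend on the vector being decomposed. Thus $X$ is a direct sum of $k$ closed subspaces, each of which has a translate contained in $\F(T)$.

For weighted shifts on $\ell^p$, the condition $\g>1/p$ cannot be relaxed. If $\|B_v^n\|=O(n^{1/p})$, then $v_n\ge v_0/\|B_v^n\|$ is not $p$-summable, and such a shift is not frequently hypercyclic by \cite{BR}.
\end{remark}

\section{Growth estimates when the sumsets are large}\label{sec:growth}

Theorem \ref{main} leaves out one conceivable behavior of the chain of sumsets: it might stop at a proper subspace. This too can happen at any prescribed step.

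\begin{example}\label{ex:stop}
For every integer $k\ge2$ there is an operator $T$ on $E$ such that $k\F(T)$ is a meager linear subspace and $(k-1)\F(T)\ne k\F(T)$.
\end{example}
\begin{proof}[Construction]
We work on $E\oplus E$, which is isomorphic to $E$. Let $T=B_v\oplus R$, where $v$ comes from Example \ref{ex:finite} and $R$ is twice the unweighted backward shift. Let $E_0$ be the meager subspace of sequences $x'$ such that $|x'_N|\le C2^{-\eta N}$ for some $C,\eta>0$. We claim that $k\F(T)=E\oplus E_0$.

If $y\in\F(R)$, there is $K$ such that for all large $N$ some $n\in[N/K,N]$ has $\|R^ny\|\le1$. Then $|y_N|\le2^{-N/K}$. Hence $k\F(T)\subset E\oplus E_0$.

Now let $(x,x')\in E\oplus E_0$, with $|x'_N|\le C2^{-\eta N}$. Take the schedule \eqref{eq:schedule} with $r=k$ and $16^L\ge4/\eta$. Then $(\eta N/2,N]$ meets at most one $A_i$. Split $x'=z'_1+\ldots+z'_k$ by assigning each coordinate $N$ to an index $i$ for which $A_i$ misses this interval. For $n\in A_i$ we get
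\[
\|R^nz'_i\|\le C\sum_{N\ge n}2^{\eta N/2}\,2^{-\eta N},
\]
so $z'_i$ vanishes along $A_i$. By Claim A and Lemma \ref{lem:split}, the vector $x$ splits along the same schedule. Lemma \ref{lem:sum} gives $(x,x')\in k\F(T)$.

Finally, $(k-1)\F(T)\subset(k-1)\F(B_v)\oplus E$, and the right-hand side does not contain $E\oplus\{0\}$.
\end{proof}

One might expect the translation example of \cite{BGE} to carry over to the Hardy space, where translation is a frequently hypercyclic parabolic composition operator \cite{BG}. It does not.

\begin{example}
Let $H$ be the Hardy space of the disc, transferred to the upper half-plane by the Cayley transform, so that $\|f\|^2=\frac1\pi\int|f(t)|^2(1+t^2)^{-1}dt$. For $Tf(z)=f(z+1)$, the span of $\F(T)$ is meager in $H$.
\end{example}
\begin{proof}
Let $f\in\F(T)$. For an integer $N\ge1$, let $G$ be the union of the intervals $[n,n+1]$ with $0\le n<N$ and $\|T^nf\|\le1$. The integral of $|f|^2$ over each of them is at most $2\pi$. Let $\mu$ be harmonic measure at $iN$, which has density $N/(\pi(N^2+t^2))$. There is $\delta>0$ such that $\theta=\mu(G)\in[\delta,1/\pi]$ for all large $N$. Also, $\int_G|f|^2d\mu\le2$ and $\int|f|^2d\mu\le N\|f\|^2$. Applying Jensen's inequality on $G$ and on its complement, we find
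\[
\log|f(iN)|^2\le\int\log|f|^2\,d\mu\le\theta\log\frac2\theta+(1-\theta)\log\frac{N\|f\|^2}{1-\theta}\le C+(1-\delta)\log N.
\]
So each element of the span of $\F(T)$ satisfies $f(iN)=O(N^{1/2-\eta})$ for some $\eta>0$. Evaluation at $iN$ has norm at least $\sqrt N/2$. By the Banach--Steinhaus theorem, the functions with this property form a meager set.
\end{proof}

We conclude with two restrictions. The first holds for all operators. Combined with Theorem \ref{main} and Example \ref{ex:stop}, it determines how the chain $(j\F(T))_j$ can end. Either it stops at some step $k\ge2$, at the whole space or at a meager subspace, or it increases forever and has meager union. Each of these cases occurs on Hilbert space, for every $k$.

\begin{prop}\label{prop:growth}
Let $T$ be an operator on a separable Banach space $X$.
\begin{enumerate}
\item If $j\F(T)$ is not meager, then $2j\F(T)=X$.
\item If the span of $\F(T)$ is not meager, then $k\F(T)=X$ for some $k$, and $\|T^n\|=O(n^\beta)$ for some $\beta<\infty$.
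\end{enumerate}
\end{prop}
\begin{proof}
The set $\F(T)$ is Borel, so $j\F(T)$ is analytic and has the Baire property. If it is not meager, then by Pettis's theorem \cite[Theorem 9.9]{Kechris} the set $j\F(T)-j\F(T)=2j\F(T)$ is a neighborhood of $0$. Being invariant under nonzero scalars, it equals $X$. This proves (1), and also the first assertion of (2), since the span is the union of the sets $j\F(T)$.

For real $t\ge0$, let $g(t)=\max_{0\le m\le t}\|T^m\|$. For integers $K\ge2$, put
\[
H_K=\bigl\{x : \|T^Nx\|\le K\,g\bigl((1-1/K)N\bigr)\text{ for all } N\ge K\bigr\}.
\]
These sets are closed, convex and symmetric, and $H_K+H_{K'}\subset H_{K+K'}$. If $y\in\F(T)$, there is $K$ such that for every $N\ge K$ some $n\in[N/K,N]$ has $\|T^ny\|\le1$. Then $\|T^Ny\|\le\|T^{N-n}\|$, so $y\in H_K$. It follows that the span of $\F(T)$ is contained in $\bigcup_KH_K$.

If the span is not meager, some $H_K$ has an interior point, and hence contains a ball centered at $0$. With $\theta=1-1/K$, this gives $\|T^N\|\le Cg(\theta N)$ for all $N\ge K$. Since $g\ge1$, after increasing $C$ we have
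\[
g(t)\le Cg(\theta t)\qquad\text{for all } t\ge0.
\]
Iterating until the argument drops below $1$, where $g=1$, we obtain $g(t)=O(t^\beta)$ with $\beta=\log C/\log(1/\theta)$.
\end{proof}

We do not know whether the factor $2$ in part (1) can be removed, nor whether every Banach space with a frequently hypercyclic operator carries one satisfying \eqref{eq:question}.

The second restriction shows that Example \ref{ex:two} is sharp among monotone weights, and that the extra peaks in Example \ref{ex:finite} are needed when $k\ge3$.

\begin{prop}
For a nonincreasing weight $v$, the following are equivalent:
\begin{enumerate}
\item $2\F(B_v)=E(Y)$;
\item the span of $\F(B_v)$ is not meager;
\item $\sup_N v_N/v_{2N}<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By Example \ref{ex:two}, (3) implies (1), which clearly implies (2). Assume (2), and for $K\ge2$ let
\[
H_K=\bigl\{x : \|x_N\|\le K\,v_N/v_{\lfloor(1-1/K)N\rfloor}\text{ for all } N\ge K\bigr\}.
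\]
Again these sets are closed, convex and symmetric, with $H_K+H_{K'}\subset H_{K+K'}$. If $\|B_v^ny\|\le1$ for some $n\in[N/K,N]$, then \eqref{eq:shift} and monotonicity give
\[
\|y_N\|\le v_N/v_{N-n}\le v_N/v_{\lfloor(1-1/K)N\rfloor}.
\]
So the sets $H_K$ cover the span of $\F(B_v)$, and one of them contains a ball centered at $0$. Testing on sequences with a single nonzero coordinate, we get $v_{\lfloor\theta N\rfloor}\le Cv_N$ for all $N\ge K$, where $\theta=1-1/K$. Choose $s$ with $\theta^s\le1/2$. Applying this inequality $s$ times, starting from $2N$, we conclude that $v_N\le C^sv_{2N}$ for all large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

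\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404; erratum, \textbf{29} (2009), 1993--1994.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Representations of real numbers as sums and products of Liouville numbers}, Michigan Math. J. \textbf{9} (1962), 59--60.

\bibitem{GM} S. Grivaux and \'E. Matheron, \emph{Invariant measures for frequently hypercyclic operators}, Adv. Math. \textbf{265} (2014), 371--427.

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

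\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Moothathu} T. K. S. Moothathu, \emph{Two remarks on frequent hypercyclicity}, J. Math. Anal. Appl. \textbf{408} (2013), 843--845.

\bibitem{SS} J. Schmeling and P. Shmerkin, \emph{On the dimension of iterated sumsets}, in: Recent Developments in Fractals and Related Fields, Birkh\"auser, 2010, 55--72.

\end{thebibliography}

\end{document}
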